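\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\Fm}{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
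\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\divi}{div}

\title[Non-liftable Calabi-Yau varieties]{Smooth non-liftable Calabi-Yau varieties of dimension logarithmic in the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct non-liftable Calabi-Yau varieties of small dimension in every odd characteristic $p$. For each $n \geq 2\log_2 p+3$, we give a smooth projective simply connected Calabi-Yau $n$-fold which deforms only over rings in which $p=0$. In particular, it lifts neither to characteristic zero nor modulo $p^2$. The earlier smooth examples for general $p$ have dimension linear in $p$. Our varieties are anticanonical hypersurfaces in toric bundles over a rational elliptic surface with a multiple fiber of additive type.
\end{abstract}

\maketitle
\tableofcontents

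\section{Introduction}
This paper concerns the problem of lifting Calabi-Yau varieties from characteristic $p$ to characteristic zero. Let $k$ be an algebraically closed field of characteristic $p$. By a \textit{Calabi-Yau $n$-fold} over $k$, we mean a smooth projective variety $X$ of dimension $n$ such that $\omega_X \simeq O_X$ and $H^i(X,O_X)=0$ for $0<i<n$. In characteristic zero such varieties have unobstructed deformations, and in characteristic $p$ they lift to characteristic zero if $n \leq 2$ (see \cite{Del}). Both statements fail in general in characteristic $p$. One would like to know how large $p$ has to be, compared with $n$, for this failure to disappear. For example, $p>n$ is the range in which a lifting modulo $p^2$ implies Kodaira vanishing and the degeneration of the Hodge-de Rham spectral sequence (see \cite{DI}). We will show that no bound which is polynomial in $n$ can be sufficient.

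We first state the result, and then explain the two ingredients of the construction.

\subsection{The main result: non-liftable Calabi-Yau varieties}
The first non-liftable Calabi-Yau threefold was found by Hirokado in characteristic $3$ (\cite{Hir}). Schr\"oer gave examples in characteristics $2$ and $3$ (\cite{Sch}), and their deformations were studied by Ekedahl (\cite{Eke}). For a finite list of larger primes, non-liftable threefolds were constructed in the category of algebraic spaces in \cite{CvS}, \cite{CS}. We refer to \cite[Problem 38]{JS} for a recent example in characteristic $5$, and for the question in characteristic $7$.

We know of two constructions of smooth projective examples which work for all large $p$. Achinger and Zdanowicz obtained Calabi-Yau varieties of dimension $2p$ which do not lift modulo $p^2$ (\cite{AZ2}). R\"ossler and Schr\"oer obtained varieties with trivial canonical bundle which do not lift to characteristic zero (\cite{RS}). The latter have a nontrivial Albanese variety, and their dimension also grows linearly with $p$. Our main theorem replaces these linear bounds by a logarithmic one.

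\begin{theorem}\label{thmintro}(Theorem \ref{mainthm})
Let $p$ be an odd prime, and let $n \geq 2\log_2 p+3$ be an integer. Then there is a Calabi-Yau $n$-fold $X$ over $k$ with the following properties.
\begin{enumerate}
\item The \'etale fundamental group of $X$ is trivial.
\item Let $R$ be a noetherian local ring whose residue field $k'$ is an extension of $k$. If $X \otimes_k k'$ is the closed fiber of a flat $R$-scheme, then $p=0$ in $R$.
\end{enumerate}
\end{theorem}

Thus $X$ does not lift to $W_2(k)$, and it has no formal lifting to a discrete valuation ring of characteristic zero, however ramified. If there is a number $p(n)$ such that all Calabi-Yau $n$-folds lift in characteristic $p>p(n)$, then $p(n)$ has to grow at least exponentially with $n$. The sum of the Hodge numbers of $X$ is also strictly larger than the sum of its Betti numbers (Corollary \ref{corhodge}).

\begin{remark}
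The precise bound in Theorem \ref{mainthm} depends on the binary digits of $p$. It gives fourfolds for $p=3,7$, fivefolds for $p=5,11$, and sixfolds for $p=19,23,31$. Our argument does not give threefolds, and we do not claim that the logarithmic bound is optimal.
\end{remark}

\subsection{The base: a configuration of curves}
The obstruction comes from a rational elliptic surface $B$ with a fiber $pC$, where
\begin{equation*}
C=2C_0+C_1+C_2+C_3+C_4
\end{equation*}
is an anticanonical divisor of Kodaira type $I_0^*$. Multiple fibers of additive type are a well-known phenomenon of characteristic $p$ (see \cite{KU}, \cite{HL}). Let $\Gamma$ be a smooth fiber. The surface $B$ is rational, so it lifts. However, it does not lift together with these curves.

\begin{proposition}(Proposition \ref{propbase})
If $B$ and the six curves $C_0,\dots,C_4,\Gamma$ deform together over an artinian local ring $R$, then $p=0$ in $R$.
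\end{proposition}

We will construct a fibration $f:X \rightarrow B$ such that each of the six curves is the image of a divisor in $X$ which survives in every deformation of $X$. The method of recording a non-liftable configuration by such divisors is known for birational morphisms (see \cite{CvS}, \cite{LS}, \cite{AZ1}). The difficulty here is to make $X$ smooth with trivial canonical bundle, and to keep its dimension small.

\subsection{The fibers: toric hypersurfaces}
Choose positive integers $m<p$ and $a$ such that $4m=ap+1$. Since $\Gamma \sim pC$, we have
\begin{equation*}
-K_B \sim_{\BQ} \frac{1}{2m}C_0+\frac{1}{4m}(C_1+C_2+C_3+C_4)+\frac{a}{4m}\Gamma.
\end{equation*}
The fibers of $f$ have to degenerate in a way that accounts for these coefficients. We take them to be anticanonical hypersurfaces in a toric variety, as in Batyrev's work \cite{Bat}. The toric variety comes from a lecture hall simplex which records a way to reach $m$ from $1$ by doubling and by adding $1$. This takes at most $2\log_2 m$ steps. Each step raises the dimension by one and preserves the existence of a projective crepant resolution. Simplices with rapidly growing denominators were used before to construct complex Calabi-Yau varieties of large index, by Esser, Totaro and Wang (\cite{ETW}) and, in the smooth case, by Singh (\cite{Sin}).

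The paper is arranged as follows. In Section \ref{sec2}, we construct the surface $B$ and study its deformations. In Section \ref{sec3}, we construct the toric variety. In Section \ref{sec4}, we define $X$ and prove that it is a simply connected Calabi-Yau variety. Finally, in Section \ref{sec5}, we show that $X$ does not lift.

\bigskip
\section{The elliptic surface $B$}\label{sec2}
In this section, we will define the base of our fibration and compute the obstruction that it carries. For the rest of the paper, $p$ is odd.

\subsection{The construction of $B$}
Let $E$ be an ordinary elliptic curve over $k$, and let $\xi \in E(k)$ be a point of order $p$. We consider the following automorphisms of $\BP^1 \times E$:
\begin{equation*}
\sigma(t,z)=(t+1,z+\xi), \qquad \iota(t,z)=(-t,-z).
\end{equation*}
They generate a dihedral group of order $2p$. The group $\langle \sigma \rangle$ acts freely, so
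\begin{equation*}
S:=(\BP^1 \times E)/\langle \sigma \rangle
\end{equation*}
is a smooth projective surface, which is a $\BP^1$-bundle over $E':=E/\langle \xi \rangle$. We denote by $A \simeq E'$ the image of $\{\infty\} \times E$ in $S$. The function $t^p-t$ defines a morphism $S \rightarrow \BP^1$. Its fiber over $\infty$ is $pA$, and all other fibers are isomorphic to $E$.

The involution $\iota$ descends to $S$. Since $p$ is odd, every element $\sigma^j\iota$ is conjugate to $\iota$ under $\langle \sigma \rangle$. Therefore, the fixed points of $\iota$ on $S$ are the images of the eight points in $\{0,\infty\} \times E[2]$. Let $\beta:\tilde{S} \rightarrow S$ be the blow-up of these points.

\begin{definition}
We define $B:=\tilde{S}/\langle \iota \rangle$, and we write $q:\tilde{S} \rightarrow B$ for the quotient map. We denote by $C_0$ the image of the strict transform of $A$, and by $C_1,\dots,C_4$ the images of the four exceptional curves over points of $A$. We put
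\begin{equation*}
C:=2C_0+C_1+C_2+C_3+C_4.
\end{equation*}
\end{definition}

The surface $B$ is smooth and projective, and $q$ is a double cover ramified along the eight exceptional curves. Hence
\begin{equation}\label{eqpull}
q^*C=2\beta^*A.
\end{equation}
The curve $C_0$ is isomorphic to $E'/\{\pm 1\}$, so all $C_i$ are smooth rational curves. The curves $C_1,\dots,C_4$ are disjoint. By pulling back to $\tilde{S}$ and using $A^2=0$, we get $C_i^2=-2$ for all $i$, and $C_0 \cdot C_i=1$ for $i \geq 1$.

The function $(t^p-t)^2$ defines a morphism $g:B \rightarrow \BP^1$. Its fibers over $\BP^1 \backslash \{0,\infty\}$ are isomorphic to $E$. We call them the \textit{smooth fibers} of $g$.

\begin{lemma}\label{lemB}
The following assertions hold.
\begin{enumerate}
\item $B$ is rational. In particular, $H^1(B,O_B)=H^2(B,O_B)=0$, and $B$ is simply connected.
\item $K_B \sim -C$.
\item Every smooth fiber $\Gamma$ is disjoint from $C$, and $\Gamma \sim pC$.
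\item $H^0(C,O_C(C))=0$. In particular, $O_C(C)$ is not trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The general fiber of $B \rightarrow E'/\{\pm 1\} \simeq \BP^1$ is $\BP^1$.

(2) Let $dz$ be a nonzero invariant differential on $E$. The form $dt \wedge dz$ is invariant under $\sigma$ and $\iota$, so it descends to $B$. Its divisor on $S$ is $-2A$. Its divisor on $\tilde{S}$ is therefore the sum of $-2\beta^*A$ and the ramification divisor of $q$. By \eqref{eqpull}, its divisor on $B$ is $-C$.

(3) We have $q^*g^*(\infty)=2p\,\beta^*A$. By \eqref{eqpull}, this gives $g^*(\infty)=pC$.

(4) By \eqref{eqpull}, an element of $H^0(B,O_B(C))$ pulls back to a rational function on $\BP^1 \times E$ which has at most a double pole along $\{\infty\} \times E$ and no other pole. This is a polynomial in $t$ of degree at most $2$ which is invariant under $t \mapsto t+1$. Since $p>2$, it is constant. Now the claim follows from $H^1(B,O_B)=0$ and the exact sequence
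\begin{equation*}
0 \rightarrow O_B \rightarrow O_B(C) \rightarrow O_C(C) \rightarrow 0. \qedhere
\end{equation*}
\end{proof}

\subsection{Deformations of the curves in $B$}\label{subsecdef}
Let $(R,\Fm)$ be an artinian local ring whose residue field $k'$ is an extension of $k$. A \textit{deformation} of a $k$-scheme $V$ over $R$ is a flat $R$-scheme $\CV$ together with an identification of its closed fiber with $V \otimes_k k'$. We say that a closed subscheme of $V$ \textit{lifts} to $\CV$ if its base change is the closed fiber of an $R$-flat closed subscheme of $\CV$. A lifting of an effective Cartier divisor is a relative effective Cartier divisor. All properties of closed fibers that we use are preserved by field extension, so we will omit $k'$ from the notation.

By filtering $O_{\CV}$ by the powers of $\Fm$, one obtains the following standard facts. If $H^1(V,O_V)=0$, then the map $\Pic(\CV) \rightarrow \Pic(V)$ is injective. If in addition $H^0(V,O_V)=k$, then $H^0(\CV,O_{\CV})=R$.

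\begin{proposition}\label{propbase}
Let $\CB$ be a deformation of $B$ over $R$. Assume that the curves $C_0,\dots,C_4$ and one smooth fiber $\Gamma$ lift to $\CB$. Then $p=0$ in $R$.
\end{proposition}
\begin{proof}
Let $\CC_0,\dots,\CC_4$ and $\CE$ be the liftings of $C_0,\dots,C_4$ and $\Gamma$. We put
\begin{equation*}
\CC':=\CC_0+\CC_1+\dots+\CC_4, \qquad \CC:=\CC'+\CC_0, \qquad \CN:=O_{\CB}(\CC)\vert_{\CC}.
\end{equation*}
By Lemma \ref{lemB} (1), (3), we have $O_{\CB}(p\,\CC) \simeq O_{\CB}(\CE)$. Since $\CE$ is disjoint from $\CC$, we get
\begin{equation}\label{eqtors}
\CN^{\otimes p} \simeq O_{\CC}.
\end{equation}

The closed fiber $C'$ of $\CC'$ is a tree of smooth rational curves. Hence $H^0(C',O_{C'})=k$ and $H^1(C',O_{C'})=0$. The line bundle $O_B(C)$ has degree $0$ on each $C_i$, so it is trivial on $C'$. Therefore, $\CN$ is trivial on $\CC'$.

Let $\CI$ be the ideal of $\CC'$ in $\CC$. Its square is zero, and
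\begin{equation*}
\CI \simeq O_{\CB}(-\CC')\vert_{\CC_0}.
\end{equation*}
This line bundle has degree $-C' \cdot C_0=-2$ on $C_0 \simeq \BP^1$. Thus $H^1(\CC_0,\CI)$ is a free $R$-module of rank $1$, and its formation commutes with reduction modulo $\Fm$. Consider the exact sequence
\begin{equation*}
0 \rightarrow \CI \xrightarrow{\,x \mapsto 1+x\,} O_{\CC}^{\times} \rightarrow O_{\CC'}^{\times} \rightarrow 1.
\end{equation*}
The group of global units on $\CC'$ is $R^{\times}$, and these units extend to $\CC$. Hence we obtain an isomorphism of groups
\begin{equation*}
\Ker(\Pic(\CC) \rightarrow \Pic(\CC')) \simeq H^1(\CC_0,\CI) \simeq (R,+),
\end{equation*}
which is compatible with the same isomorphism for the closed fiber. Let $\lambda \in R$ be the element corresponding to $\CN$. By Lemma \ref{lemB} (4), we have $\lambda \notin \Fm$. By \eqref{eqtors}, we have $p\lambda=0$. Therefore $p=0$ in $R$.
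\end{proof}

\bigskip
\section{The toric variety $T$}\label{sec3}
In this section, we will attach a smooth projective toric variety to a certain sequence of integers. We refer to \cite{CLS} for the standard facts about toric varieties.

\subsection{The simplex $P$}
\begin{definition}
A sequence of integers $(m_0,\dots,m_r)$ with $r \geq 1$ is called a \textit{chain} if $m_0=1$ and
\begin{equation*}
m_{i+1} \in \{2m_i,\ m_i+1\} \qquad \text{for } 0 \leq i<r.
\end{equation*}
\end{definition}

We fix a chain, and we use the following notation.

$\bullet$ Let $e_1,\dots,e_r$ be the standard basis of $\BZ^r$, and let $x_1,\dots,x_r$ be the coordinate functions. We write $x_0$ for the constant function $1$, and we put $o:=(1,\dots,1) \in \BZ^r$.

$\bullet$ Let $\tilde{M}:=\BZ x_0 \oplus \dots \oplus \BZ x_r$ be the group of integral affine functions, and let $M \subset \tilde{M}$ be the subgroup of functions which vanish at $o$.

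$\bullet$ We define $\ell_0,\dots,\ell_r \in \tilde{M}$ by $\ell_r:=x_r$ and, for $0 \leq i<r$,
\begin{equation}\label{eqell}
\ell_i:=\left\{\begin{array}{ll}
2x_i-x_{i+1} & \text{if } m_{i+1}=2m_i;\\
m_{i+1}x_i-m_ix_{i+1} & \text{if } m_{i+1}=m_i+1.
\end{array}\right.
\end{equation}
The two formulas agree when $m_i=1$. Note that $\ell_i(o)=1$ for all $i$.

\begin{definition}
We define
\begin{equation*}
P:=\{\ell_0 \geq 0,\dots,\ell_r \geq 0\}=\Bigl\{1 \geq \frac{x_1}{m_1} \geq \dots \geq \frac{x_r}{m_r} \geq 0\Bigr\} \subset \BR^r.
\end{equation*}
\end{definition}

This is a lattice simplex with vertices
\begin{equation*}
v_j:=(m_1,\dots,m_j,0,\dots,0), \qquad 0 \leq j \leq r.
\end{equation*}
Its facets are the sets $P \cap \{\ell_i=0\}$. Each of them has lattice distance $1$ from $o$, so $P$ is reflexive with respect to $o$.

\subsection{The triangulation of $P$}
Recall that a lattice simplex is called \textit{unimodular} if its edge vectors at one vertex form part of a basis of the lattice. A triangulation is called \textit{regular} if its maximal simplices are the domains of linearity of a convex piecewise affine function.

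The simplex $P$ is a lecture hall simplex. Triangulations of such simplices are studied in \cite{HOT}, \cite{BS}. The proof of the next lemma is the chimney argument of \cite{DHZ} (also, see \cite[Section 2]{HPPS}). We include it since we need to mix the two kinds of steps.

\begin{lemma}\label{lemtri}
The simplex $P$ has a regular triangulation into unimodular simplices.
\end{lemma}
\begin{proof}
We use induction on $r$. If $r=1$, then $P=[0,2]$. Assume that $r \geq 2$, and fix such a triangulation of the simplex $P' \subset \BR^{r-1}$ attached to $(m_0,\dots,m_{r-1})$. Let $c=2$ if $m_r=2m_{r-1}$, and let $c=1$ otherwise. We consider the lattice polytope
\begin{equation*}
Q:=\{(x_1,\dots,x_r) \mid (x_1,\dots,x_{r-1}) \in P',\ 0 \leq x_r \leq c\,x_{r-1}\}.
\end{equation*}
The inverse images of the simplices of $P'$ form a regular subdivision of $Q$ into lattice polytopes. By pulling at all lattice points, we refine it to a regular triangulation in which no simplex contains a lattice point other than its vertices.

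Let $\tau$ be an $r$-dimensional simplex of this triangulation. It lies over a unimodular simplex $\tau'$ of dimension $r-1$, and its $r+1$ vertices map onto the $r$ vertices of $\tau'$. Two of them have the same image. There is no lattice point between these two, so they differ by $\pm e_r$. Since $\tau'$ is unimodular, $\tau$ is also unimodular.

If $c=2$, then $P=Q$ and we are done. If $c=1$, then $P$ is the union of $Q$ and the pyramid with apex $v_r$ over the facet $Q \cap \{x_r=x_{r-1}\}$. The function $x_r-x_{r-1}$ takes the value $1$ at $v_r$. Therefore, joining $v_r$ to the simplices in this facet gives a unimodular triangulation of $P$. It is regular, as one sees by assigning a sufficiently large value to $v_r$.
\end{proof}

We fix a triangulation as in Lemma \ref{lemtri}. We regard $o$ as the origin of $\BZ^r$, so that $M$ is the dual lattice.

\begin{definition}
Let $\Sigma$ be the fan of cones from $o$ over the simplices contained in the boundary $\partial P$. We define $T$ as the toric variety of $\Sigma$ over $k$. We denote its open torus by $T^0=\Spec k[M]$.
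\end{definition}

The rays of $\Sigma$ correspond to the lattice points $\rho$ of $\partial P$. For $\mu \in M$, the character $\chi^{\mu}$ has order $\mu(\rho)$ along the divisor attached to $\rho$.

\begin{proposition}\label{propT}
The variety $T$ is smooth and projective of dimension $r$.
\end{proposition}
\begin{proof}
The simplices in $\partial P$ are unimodular, and each facet has lattice distance $1$ from $o$. Hence $\Sigma$ is a smooth complete fan. Take a convex function which defines the triangulation, restrict it to $\partial P$, and extend it homogeneously. The resulting function is strictly convex across those walls of $\Sigma$ which are interior to the cone over a facet. After we add a large multiple of the homogeneous function which is equal to $1$ on $\partial P$, it is strictly convex across all walls. Therefore $T$ is projective.
\end{proof}

\bigskip
\section{The Calabi-Yau variety $X$}\label{sec4}
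In this section, we will define $X$ as a hypersurface in a bundle over $B$ with fiber $T$. Then we will prove that it is a simply connected Calabi-Yau variety.

\subsection{The choice of the chain}\label{subsecchain}
We define
\begin{equation*}
(m,a):=\left\{\begin{array}{ll}
((p+1)/4,\ 1) & \text{if } p \equiv 3 \mod 4;\\
((3p+1)/4,\ 3) & \text{if } p \equiv 1 \mod 4.
\end{array}\right.
\end{equation*}
Then $1 \leq m<p$ and $4m-1=ap$. Let $\nu(m)$ be the number of nonzero binary digits of $m$, and put
\begin{equation}\label{eqs}
s:=\lfloor \log_2 m \rfloor+\nu(m)-1 \leq 2\log_2 m.
\end{equation}
By reading the binary digits of $m$ from the left, we can pass from $m_0=1$ to $m_s=m$ in $s$ steps, each of which doubles or adds $1$. We fix an integer
\begin{equation*}
r \geq \max\{s+2,\ 3\},
\end{equation*}
and we put $m_i:=2^{i-s}m$ for $s<i \leq r$. From now on, $\ell_i$, $P$ and $T$ are attached to this chain.

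\begin{lemma}\label{lemindep}
The functions $\ell_0,\dots,\ell_r$ are linearly independent in $\tilde{M} \otimes k$.
\end{lemma}
\begin{proof}
By \eqref{eqell}, their matrix with respect to $x_0,\dots,x_r$ is triangular. Each diagonal entry is $1$, $2$, or one of $m_1,\dots,m_s$. All of these are smaller than $p$.
\end{proof}

Let $\Gamma \in \Pic(B)$ be the class of a smooth fiber of $g$. We define a homomorphism $\delta:\tilde{M} \rightarrow \Pic(B)$ by
\begin{equation*}
\delta(x_i):=\left\{\begin{array}{ll}
m_iC & \text{if } 0 \leq i \leq s;\\
2mC-C_0 & \text{if } i=s+1;\\
2^{i-s-2}a\,\Gamma & \text{if } s+2 \leq i \leq r.
\end{array}\right.
\end{equation*}
We also define effective divisors $\Delta_0,\dots,\Delta_r$ on $B$ as follows.

$\bullet$ $\Delta_s:=C_0$, and $\Delta_{s+1}:=C_1+C_2+C_3+C_4$.

$\bullet$ $\Delta_r$ is a sum of $2^{r-s-2}a$ distinct smooth fibers of $g$.

$\bullet$ $\Delta_i:=0$ for all other $i$.

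Each $\Delta_i$ is smooth, and their sum is a simple normal crossings divisor.

\begin{lemma}\label{lemdelta}
In $\Pic(B)$, we have $\delta(1)=-K_B$ and $\delta(\ell_i)=\Delta_i$ for $0 \leq i \leq r$.
\end{lemma}
\begin{proof}
The first equality is Lemma \ref{lemB} (2). The second one is immediate from \eqref{eqell} if $i \neq s+1$. By Lemma \ref{lemB} (3), we have $a\Gamma=apC=(4m-1)C$. Hence
\begin{equation*}
\delta(\ell_{s+1})=2(2mC-C_0)-(4m-1)C=C-2C_0=\Delta_{s+1}. \qedhere
\end{equation*}
\end{proof}

\subsection{The toric bundle $W$ and the hypersurface $X$}
For each element $\mu$ of a basis of $M$, we choose a line bundle $\CL_{\mu}$ on $B$ of class $\delta(\mu)$. We define $\CL_{\mu}$ for all $\mu \in M$ by taking tensor products. The relative spectrum of $\bigoplus_{\mu \in M}\CL_{\mu}\chi^{\mu}$ is a $T^0$-torsor over $B$. We denote by
\begin{equation*}
\pi:W \rightarrow B
\end{equation*}
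the associated bundle with fiber $T$. Over an open subset $U \subset B$ on which the $\CL_{\mu}$ are trivialized, it is $U \times T$. Each lattice point $\rho \in \partial P$ gives a divisor $D_{\rho} \subset W$. This is a Zariski locally trivial bundle over $B$, and its fiber is a smooth projective toric variety of dimension $r-1$.

A $T^0$-invariant ample divisor on $T$ gives a $\pi$-ample divisor on $W$. Hence $W$ is smooth and projective of dimension $r+2$. The invariant $r$-form on $T^0$ defines a relative form on $W$ which does not depend on the trivialization. It has a simple pole along each $D_{\rho}$, so
\begin{equation*}
\omega_W^{-1} \simeq \pi^*\omega_B^{-1} \otimes O_W\Bigl(\sum_{\rho}D_{\rho}\Bigr).
\end{equation*}

For each $i$, we have $\ell_i-1 \in M$. By Lemma \ref{lemdelta}, there is a section
\begin{equation*}
c_i \in H^0(B,\CL_{\ell_i-1} \otimes \omega_B^{-1})
\end{equation*}
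with divisor $\Delta_i$. We regard $F_i:=c_i\chi^{\ell_i-1}$ as a rational section of $\omega_W^{-1}$. Its divisor is
\begin{equation}\label{eqdiv}
\divi(F_i)=\pi^*\Delta_i+\sum_{\rho}\ell_i(\rho)D_{\rho}.
\end{equation}
This is effective, so $F_i$ is a global section.

\begin{definition}
We define $X \subset W$ as the zero scheme of $F_0+\dots+F_r$. We denote by $f:X \rightarrow B$ the restriction of $\pi$.
\end{definition}

\subsection{Smoothness of $X$}
Let $w$ be a closed point of $W$. It lies in the torus orbit attached to a simplex $\tau \subset \partial P$, where the empty simplex corresponds to $T^0$. We put
\begin{equation*}
I(w):=\{i \mid \ell_i \text{ vanishes on } \tau\}.
\end{equation*}
This set is not empty, since $\tau$ is contained in a facet.

\begin{proposition}\label{propsmooth}
Let $w$ be a closed point of $X$, and let $b=f(w)$.
\begin{enumerate}
\item If $c_i(b) \neq 0$ for some $i \in I(w)$, then $f$ is smooth at $w$, and the fiber $f^{-1}(b) \subset T$ meets the orbit of $w$ transversally at $w$.
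\item In all cases, $X$ is smooth at $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
We trivialize all line bundles on a neighborhood $U$ of $b$, and we write $w=(b,y) \in U \times T$. Let $O(\tau)$ be the orbit of $y$. It is a torus, and its characters are the elements of $M$ which vanish on $\tau$. Write $I=I(w)$ and fix $j \in I$. By \eqref{eqdiv}, the sections $F_i$ with $i \notin I$ vanish on $U \times O(\tau)$. Therefore, a local equation of $X$ restricts on $U \times O(\tau)$ to
\begin{equation*}
h=\sum_{i \in I}c_i\,\chi^{\ell_i-\ell_j}.
\end{equation*}
We put $\gamma_i:=c_i(b)\chi^{\ell_i-\ell_j}(y) \in k$. Since $w \in X$, we have $\sum_{i \in I}\gamma_i=0$.

(1) The differential of $h$ at $w$ along $O(\tau)$ is $\sum_{i \in I}\gamma_i\, d\log\chi^{\ell_i-\ell_j}$. If it vanishes, then
\begin{equation*}
\sum_{i \in I}\gamma_i\ell_i=\sum_{i \in I}\gamma_i(\ell_i-\ell_j)=0 \quad \text{in } \tilde{M} \otimes k.
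\end{equation*}
By Lemma \ref{lemindep}, all $\gamma_i$ are zero. This contradicts our assumption, so the differential is nonzero. This proves (1).

(2) By (1), we may assume that $c_i(b)=0$ for all $i \in I$. Then at $w$ we have
\begin{equation*}
dh=\sum_{i \in I}\chi^{\ell_i-\ell_j}(y)\,dc_i.
\end{equation*}
The differentials $dc_i$ with $i \in I$ are linearly independent at $b$, since $\sum_i \Delta_i$ is a simple normal crossings divisor. Hence $dh \neq 0$.
\end{proof}

\begin{proposition}\label{propCY}
$X$ is a Calabi-Yau variety of dimension $r+1$. Furthermore, we have $f_*O_X=O_B$ and $R^1f_*O_X=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{propsmooth} and adjunction, $X$ is smooth and projective, and $\omega_X$ is trivial. We have an exact sequence
\begin{equation}\label{eqkoszul}
0 \rightarrow \omega_W \rightarrow O_W \rightarrow O_X \rightarrow 0.
\end{equation}
The structure sheaf of a complete toric variety has no higher cohomology, so $R\pi_*O_W=O_B$. By Lemma \ref{lemB} (1), we get $H^i(W,O_W)=0$ for $i>0$. By Serre duality, $H^i(W,\omega_W)=0$ for $i<r+2$. Now \eqref{eqkoszul} shows that $H^0(X,O_X)=k$ and $H^i(X,O_X)=0$ for $0<i<r+1$.

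Similarly, Serre duality on $T$ shows that $R^i\pi_*\omega_W=0$ for $i<r$. Since $r \geq 3$, the last assertion also follows from \eqref{eqkoszul}.
\end{proof}

\subsection{The fundamental group of $X$}
Let $B^0$ be the complement of $\sum_i \Delta_i$ in $B$. By Proposition \ref{propsmooth} and Proposition \ref{propCY}, $f$ is smooth over $B^0$ with connected fibers. We will use the following Lefschetz theorem (see \cite[Part II, 1.2]{GM}). If $Z$ is a smooth connected complex variety of dimension at least $3$, $\phi:Z \rightarrow \BP^N$ is a quasi-finite morphism, and $H$ is a general hyperplane, then $\pi_1(\phi^{-1}(H)) \rightarrow \pi_1(Z)$ is an isomorphism.

\begin{lemma}\label{lemfiber}
For every closed point $b \in B^0$, the fiber $f^{-1}(b)$ is simply connected.
\end{lemma}
\begin{proof}
The characters $\chi^{\ell_i-\ell_0}$ with $1 \leq i \leq r$ define an isogeny from $T^0$ to the open torus of $\BP^r$. Hence all hypersurfaces $\sum_i \alpha_i\chi^{\ell_i-1}=0$ with nonzero coefficients $\alpha_i$ are translates of each other. In particular, $f^{-1}(b)$ is isomorphic to the hypersurface $V$ for which all $\alpha_i$ are equal to $1$.

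The toric variety and the equation of $V$ are defined over $\BZ_{(p)}$. The calculation in Proposition \ref{propsmooth} (1) shows that $V$ is smooth over $\BZ_{(p)}$ and transversal to all orbits. Its fibers are geometrically connected. The specialization map of fundamental groups is surjective (\cite[Expos\'e X]{SGA1}). Therefore, it suffices to show that $V(\BC)$ is simply connected.

We now work over $\BC$. Let $V^0=V \cap T^0$, which is dense in $V$. By the Lefschetz theorem and the first paragraph, we have
\begin{equation*}
\pi_1(V^0) \simeq \pi_1(T^0)=\BZ^r.
\end{equation*}
This group surjects onto $\pi_1(V)$. Let $\rho$ be a lattice point which lies on at least two facets of $P$. The equation of $V$ has at least two terms on the orbit attached to $\rho$. Hence $V$ meets this orbit, and it does so transversally. A small loop in $V^0$ around the intersection has the class $\rho-o$. Thus $\rho-o$ maps to zero in $\pi_1(V)$.

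For $0 \leq j \leq r-2$, the point $e_1+\dots+e_j$ of $P$ lies on the facets $\ell_{r-1}=0$ and $\ell_r=0$. Hence $e_{j+1}+\dots+e_r$ maps to zero. Since $r \geq 3$, both $v_{r-1}$ and $v_{r-1}+e_r$ lie on the facets $\ell_0=0$ and $\ell_1=0$. Hence $e_r$ maps to zero. These vectors generate $\BZ^r$.
\end{proof}

\begin{proposition}\label{proppi}
The \'etale fundamental group of $X$ is trivial.
\end{proposition}
\begin{proof}
Let $X' \rightarrow X$ be a connected finite \'etale cover of degree $d$, and let $X' \rightarrow B' \rightarrow B$ be the Stein factorization. Then $B'$ is a normal variety, and it is \'etale over $B^0$. By Lemma \ref{lemfiber}, it has degree $d$ over $B$, and $X' \rightarrow X \times_B B'$ is an isomorphism over $B^0$.

Let $X^{sm} \subset X$ be the smooth locus of $f$. The scheme $X^{sm} \times_B B'$ is smooth over $B'$, so it is normal. The finite birational morphism $X' \times_X X^{sm} \rightarrow X^{sm} \times_B B'$ is therefore an isomorphism. Hence $B' \rightarrow B$ becomes \'etale after the base change $X^{sm} \rightarrow B$.

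At any point of $B$, at least $r-1 \geq 2$ of the sections $c_i$ are nonzero. Thus every fiber of $f$ meets the open torus. By Proposition \ref{propsmooth} (1), the morphism $X^{sm} \rightarrow B$ is surjective. By flat descent, $B' \rightarrow B$ is \'etale. Now Lemma \ref{lemB} (1) gives $d=1$.
\end{proof}

\bigskip
\section{Deformations of $X$}\label{sec5}
In this section, we will show that every deformation of $X$ induces a deformation of $B$ to which the curves in Proposition \ref{propbase} lift. We keep the conventions of Section \ref{subsecdef}.

\subsection{The divisors $G_Z$}
\begin{lemma}\label{lemG}
Let $i \in \{s,s+1,r\}$, and let $Z$ be an irreducible component of $\Delta_i$. Then there is a smooth prime divisor $G_Z \subset X$ which maps onto $Z$ and satisfies the following conditions.
\begin{enumerate}
\item $Rf_*O_{G_Z}=O_Z$.
\item $G_Z$ lifts to every deformation of $X$.
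\end{enumerate}
\end{lemma}
\begin{proof}
We put
\begin{equation*}
\rho:=\left\{\begin{array}{ll}
o+e_{i+1} & \text{if } i=s \text{ or } i=s+1;\\
o-e_r & \text{if } i=r.
\end{array}\right.
\end{equation*}
Recall that $\ell_j=2x_j-x_{j+1}$ for $s \leq j<r$, and that $\ell_r=x_r$. In each case, we find that $\ell_i(\rho)=0$ and $\ell_j(\rho) \in \{1,2,3\}$ for $j \neq i$. Thus $\rho$ is an interior point of the facet $\ell_i=0$.

By \eqref{eqdiv}, the sections $F_j$ with $j \neq i$ vanish on $D_{\rho}$. If $D_{\rho'}$ meets $D_{\rho}$, then $\rho'$ and $\rho$ lie on a common facet, so $\ell_i(\rho')=0$. Hence the divisor of $F_i$ on $D_{\rho}$ is the pullback of $\Delta_i$. This shows that
\begin{equation*}
X \cap D_{\rho}=D_{\rho} \times_B \Delta_i.
\end{equation*}
We define $G_Z:=D_{\rho} \times_B Z$. This is a Zariski locally trivial bundle over the smooth curve $Z$, and its fiber is a smooth projective toric variety of dimension $r-1$. Therefore, it is a smooth prime divisor in $X$, and (1) holds.

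For (2), write $G=G_Z$. The obstruction to lifting $G$ along a small extension of artinian rings lies in $H^1(G,O_G(G))$ (see \cite[Theorem 6.2]{Har}). Since $\omega_X$ is trivial, we have $O_G(G) \simeq \omega_G$. By Serre duality and (1), the dual of this group is
\begin{equation*}
H^{r-1}(G,O_G)=H^{r-1}(Z,O_Z).
\end{equation*}
This is zero, since $Z$ is a curve and $r \geq 3$.
\end{proof}

\subsection{The proof of the main theorem}
We need the following well-known lemma (cf. \cite{CvS}, \cite{LS}).

\begin{lemma}\label{lempush}
Let $\phi:V \rightarrow B$ be a proper morphism such that $R^1\phi_*O_V=0$, and let $\CV$ be a deformation of $V$ over $R$. We regard $O_{\CV}$ as a sheaf on the topological space of $V$. Then $\phi_*O_{\CV}$ is flat over $R$, and its reduction modulo $\Fm$ is $\phi_*O_V$.
\end{lemma}
\begin{proof}
Let $N$ be a finitely generated $R$-module. By induction on the length of $N$, we have $R^1\phi_*(O_{\CV} \otimes_R N)=0$. Hence the functor $N \mapsto \phi_*(O_{\CV} \otimes_R N)$ is exact. By using a presentation of $N$, we see that it coincides with the functor $N \mapsto (\phi_*O_{\CV}) \otimes_R N$. Both assertions follow from this.
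\end{proof}

\begin{proposition}\label{propdescent}
If $X$ has a deformation over an artinian local ring $R$, then $p=0$ in $R$.
\end{proposition}
\begin{proof}
Let $\CX$ be such a deformation. Let $\CB$ be the topological space of $B$ with the sheaf of rings $O_{\CB}:=f_*O_{\CX}$. By Proposition \ref{propCY} and Lemma \ref{lempush}, this sheaf is flat over $R$, and its reduction is $O_B$. The graded pieces of its $\Fm$-adic filtration are coherent $O_B$-modules. Therefore $\CB$ is a scheme, and it is a deformation of $B$.

Let $Z$ be one of the curves in Lemma \ref{lemG}, and let $\CG \subset \CX$ be a lifting of $G_Z$. By Lemma \ref{lemG} (1) and Lemma \ref{lempush}, the sheaf $f_*O_{\CG}$ is flat over $R$, and its reduction is $O_Z$. The map
\begin{equation*}
O_{\CB} \rightarrow f_*O_{\CG}
\end{equation*}
is surjective modulo the nilpotent ideal $\Fm$, so it is surjective. By flatness, the reduction of its kernel is the ideal of $Z$. Hence the kernel is locally generated by one element, and it defines a lifting of $Z$ to $\CB$.

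This shows that $C_0,\dots,C_4$ and the components of $\Delta_r$ lift to $\CB$. The divisor $\Delta_r$ contains at least one smooth fiber of $g$. By Proposition \ref{propbase}, we have $p=0$ in $R$.
\end{proof}

We can now prove Theorem \ref{thmintro} in the following more precise form.

\begin{theorem}\label{mainthm}
Let $p$ be an odd prime, and let $s$ be the integer in \eqref{eqs}. For every integer $n \geq \max\{s+3,\ 4\}$, there is a Calabi-Yau $n$-fold $X$ over $k$ which satisfies (1) and (2) of Theorem \ref{thmintro}. In particular, this holds for all $n \geq 2\log_2 p+3$.
\end{theorem}
\begin{proof}
We take $r=n-1$ in Section \ref{subsecchain}. By Proposition \ref{propCY} and Proposition \ref{proppi}, $X$ is a simply connected Calabi-Yau $n$-fold. Let $(R,\Fm)$ be as in Theorem \ref{thmintro} (2). Then $X$ has a deformation over $R/\Fm^j$ for every $j \geq 1$. By Proposition \ref{propdescent}, we have $p \in \Fm^j$ for all $j$. Hence $p=0$ by Krull's intersection theorem. The last assertion follows from $s \leq 2\log_2 m<2\log_2 p$.
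\end{proof}

\begin{corollary}\label{corhodge}
Let $b_i(X)$ be the rank of $H^i_{cris}(X/W(k))$. Then
\begin{equation*}
\sum_{i,j}\dim_k H^j(X,\Omega_X^i)>\sum_i b_i(X).
\end{equation*}
\end{corollary}
\begin{proof}
The total dimension of the de Rham cohomology of $X$ lies between the two sides. If they are equal, then the Hodge-de Rham spectral sequence degenerates at $E_1$ and the crystalline cohomology is torsion-free. Brantner and Taelman proved that a Calabi-Yau variety over a perfect field with these two properties has unobstructed deformations in mixed characteristic (\cite{BT}). In that case $X$ would lift to $W_2(k)$, which contradicts Theorem \ref{mainthm}.
\end{proof}

\end{document}
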